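# The Olsen–Saksman matching theorem: the exact range of exponents and the asymptotics of the best constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Olsen and Saksman proved that every function in the Hardy space $H^2$ of the half-plane $\operatorname{Re}s>1/2$ differs from a Dirichlet series in $\mathscr H^2$ by a function that continues analytically across a prescribed boundary interval $I$. We prove that the corresponding statement for $H^p$ and $\mathscr H^p$ holds if and only if $0<p\le2$. For $p=2$ we determine the best constant up to a factor $1+o(1)$ as $|I|\to\infty$. Previously only the order of magnitude of its logarithm was known.

## 1. Introduction

Write $s=\sigma+it$. For $0<p<\infty$, let $H^p$ be the Hardy space of the half-plane $\sigma>1/2$, with $\|f\|_{H^p}^p=\sup_{\sigma>1/2}\int|f(\sigma+it)|^p\,dt$.

The letter $q$ always denotes a prime. Let the $\chi(q)$ be independent and uniformly distributed on the unit circle, and extend $\chi$ completely multiplicatively. For $F(s)=\sum\alpha_nn^{-s}$ put $F(\chi)=\sum\alpha_n\chi(n)$. The space $\mathscr H^p$ is the completion of the Dirichlet polynomials for $\|F\|_{\mathscr H^p}^p=\mathbb E|F(\chi)|^p$. Its elements are Dirichlet series converging absolutely for $\sigma>1/2$, and point evaluations there are continuous [HLS, BBSS].

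By translation invariance we consider only intervals $I=(-T,T)$. We say that $F$ **matches** $f$ on $I$ if $f-F$ extends holomorphically to $\mathbb C\setminus\{\frac12+it:t\notin I\}$ and has zero real part on $\frac12+iI$. Put
$$K_p(T)=\sup_{\|f\|_{H^p}\le1}\ \inf\{\|F\|_{\mathscr H^p}:F\text{ matches }f\text{ on }I\},\qquad C_I=K_2(T)^2 .$$

### Previous results

The main theorem of Olsen and Saksman [OSa, Theorem 1] states that $C_I<\infty$ and that, as $|I|\to\infty$,
$$\frac{\log\pi}{\pi}-o(1)\le\frac{\log C_I}{|I|\log|I|}\le\frac{6\log2}{\pi}+o(1).\tag{1}$$
The two constants are about $0.36$ and $1.32$. By factorization they also obtained matching for $p=1$ [OSa, Theorem 2].

Seip [S] later gave an iterative construction for $p=2$, which also yields interpolation on bounded Blaschke sequences. The companion question, whether the $\mathscr H^p$ norm controls the local $L^p$ norm on $\sigma=1/2$, was recently settled. The answer is no for $p<2$ by Harper's theorem [H], and yes for $p>2$ by Chen, Fang, Guo, Hou, Shao and Zhou [C+]. The dual form of the latter theorem produces functions on the infinite torus that need not be analytic, so it does not give matching. I know of no earlier improvement of (1), and of no earlier result on matching for $1<p<2$ or $p>2$.

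### New results

**Theorem 1.**

(a) *If $0<p\le2$, then $K_p(T)<\infty$ for all $T$. For $T\ge1$ we have $K_p(T)\lesssim_pT^3K_2(T)$.*

(b) *There is a function $f$, continuous on $\sigma\ge1/2$ and in $H^p$ for every $p\ge1$, with the following property. If $p>2$ and $F\in\mathscr H^p$, then $f-F$ does not continue analytically to any point of the line $\sigma=1/2$.*

For the second theorem, define
$$\tau(r)=2\int_0^{\pi/2}e^{r\sin\vartheta}\,d\vartheta\qquad(r\ge0).$$
Let $\rho$ be the inverse function of $\tau$ on $[\pi,\infty)$, and put $\rho=0$ on $[0,\pi]$. Define
$$E(T)=\int_0^T\rho(v)\,dv,\qquad \log\kappa=2\lim_{n\to\infty}\Big(\sum_{k=2}^n\log\log k-\int_1^{n+1/2}\log\log x\,dx\Big).$$

**Theorem 2.** *As $|I|=2T\to\infty$,*
$$C_I\sim\frac{\kappa^2}{16\pi^{3/2}}\,\frac{\sqrt{\log T}}{T^{3/2}}\;e^{2E(T)}.\tag{2}$$
*In particular,*
$$\log C_I=|I|\log|I|+\tfrac12|I|\log\log|I|-\big(1+\tfrac12\log8\pi\big)|I|+o(|I|).\tag{3}$$
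*For every $0<p\le2$ we have $\log K_p(T)=E(T)+O_p(\log T)$.*

The proof also shows that the optimal lower frame bound $A_I$ of the system $\{1\}\cup\{n^{-1/2\pm it}\}_{n\ge2}$ in $L^2(I)$, studied in [OSa], satisfies $A_I\sim1/C_I$.

Saksman and Seip [SS, §2] ask for which $p$ the Shapiro–Shields interpolation theorem carries over to $\mathscr H^p$. Theorem 1 gives its sufficiency half for all $p\le2$.

**Corollary 3.** *Let $0<p\le2$, and let $s_j=\sigma_j+it_j$ be a bounded sequence satisfying Carleson's interpolation condition in $\sigma>1/2$. If $\sum(\sigma_j-\frac12)|w_j|^p<\infty$, then some $F\in\mathscr H^p$ satisfies $F(s_j)=w_j$ for all $j$.*

### Methods

For Theorem 1(a) we group the terms of a Frazier–Jawerth expansion [FJ] into the trees used in atomic decompositions. Each tree receives an Euler product with exponent $2/p$, and each term within the tree receives a further Euler product with exponent $1$. Normalized Euler products and martingales indexed by primes are also used in [C+], and iterative correction is used in [S]. Theorem 1(b) follows quickly from [H].

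The potential used for Theorem 2 is modelled on the constrained equilibrium problem for discrete orthogonal polynomials [R, BKMM]. We use no results from that theory.

## 2. Proof of Theorem 1(a)

The case $p=2$ is in [OSa], and $K_p$ is nondecreasing. So let $0<p<2$ and $T\ge1$. In this section implied constants depend only on $p$, unless indicated otherwise.

For a dyadic interval $Q$, let $t_Q$ be its left endpoint and $s_Q=\frac12+it_Q$. For a sequence $c=(c_Q)$ put
$$\|c\|_p=\Big\|\Big(\sum_Q|c_Q|^2\mathbf 1_Q\Big)^{1/2}\Big\|_{L^p(\mathbb R)}.$$
We use two facts from [FJ, Theorems 2.2 and 3.5] for the real Hardy space $\dot F^{0,2}_p(\mathbb R)$. They pass to $H^p$ by the Riesz projection.

**(F1)** There is a smooth function $\theta$ supported in $[\frac12,2]$ such that, with
$$\psi_Q(s)=|Q|\int_0^\infty\theta(|Q|\xi)\,e^{-\xi(s-s_Q)}\,d\xi,$$
every $f\in H^p$ has an expansion $f=\sum c_Q\psi_Q$, convergent in $H^p$, with $\|c\|_p\lesssim\|f\|_{H^p}$.

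**(F2)** There is $M=M(p)$ with the following property. Suppose that the functions $m_Q\in H^p$ have Schwartz boundary values, so that all their moments vanish, and that on $\sigma=\frac12$
$$|m_Q|+|Q||m_Q'|\le(1+|t-t_Q|/|Q|)^{-M}.$$
Then $\|\sum c_Qm_Q\|_{H^p}\lesssim\|c\|_p$.

We also have, for every $M$ and all $\sigma\ge\frac12$,
$$|c_Q|\le|Q|^{-1/p}\|c\|_p,\qquad|\psi_Q(s)|+|Q||\psi_Q'(s)|\lesssim_M(1+|t-t_Q|/|Q|)^{-M}.\tag{4}$$

Let $U=\{\frac12<\sigma<1,\ |t|<T\}$.

**Proposition 4.** *If $\|f\|_{H^p}=1$, then $f=F+h+f_1$, where*
$$\|F\|_{\mathscr H^p}\lesssim T,\qquad\sup_U|h|\lesssim T^2,\qquad\|f_1\|_{H^p}\le\tfrac12 .$$

*Proof.* Expand $f$ by (F1). Moving an arbitrarily small tail into $f_1$, we may assume that the sum is finite. By (4), the terms with $|Q|>1$ or $|t_Q|>T+1$ have sum $O(1)$ on $U$, and we put them into $h$. Let $\mathcal Q$ be the family of remaining intervals with $c_Q\ne0$. All sums over $Q$ below run over $\mathcal Q$.

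**Step 1: trees.** Put $\mathcal S=(\sum|c_Q|^2\mathbf 1_Q)^{1/2}$ and $\Omega_j=\{\mathcal S>2^j\}$. Let $j(Q)$ be the largest integer $j$ with $|Q\cap\Omega_j|>|Q|/2$. The *root* $R(Q)$ is the largest $R\in\mathcal Q$ with $R\supset Q$ and $j(R)=j(Q)$. For a root $R$ with $j(R)=j$,
$$\sum_{R(Q)=R}|c_Q|^2|Q|\le2\int_{R\setminus\Omega_{j+1}}\mathcal S^2\le8\cdot4^j|R|.$$
The roots with $j(R)=j$ are disjoint and have total length at most $2|\Omega_j|$. Summing over all roots, we get
$$\sum_R|R|\Big(\frac1{|R|}\sum_{R(Q)=R}|c_Q|^2|Q|\Big)^{p/2}\lesssim\sum_j2^{jp}|\Omega_j|\lesssim1.\tag{5}$$

**Step 2: the construction.** Let $0<\varepsilon<\frac12$. For $R=R(Q)$ define
$$Z_R(s)=\exp\Big(\frac2p\sum_{\log q\le\varepsilon/|R|}\frac{q^{-(s-s_R)}-1}{q}\Big),$$
$$B_Q(s)=\exp\Big(\sum_{\varepsilon/|R|<\log q\le\varepsilon/|Q|}\frac{q^{-(s-s_Q)}-1}{q}\Big),$$
$$\Pi_Q(s)=|Q|\sum_q\frac{\log q}{q}\,\theta(|Q|\log q)\,q^{-(s-s_Q)}.$$
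Put $D_Q=Z_RB_Q$ and $F=\sum c_QD_Q\Pi_Q$. This is an entire function of finitely many of the $q^{-s}$, so it belongs to $\mathscr H^p$. We have
$$\sum c_Q\psi_Q=F+\sum c_QD_Q(\psi_Q-\Pi_Q)+\sum c_Q(1-D_Q)\psi_Q.\tag{6}$$

**Step 3: the two errors.** On $\sigma\ge\frac12$ we have $|Z_R|,|B_Q|\le1$. Since $\sum_{\log q\le x}q^{-1}\log q\lesssim x$ for all $x>0$, we also have $|Z_R'|\lesssim\varepsilon/|R|$ and $|B_Q'|\lesssim\varepsilon/|Q|$ there. Moreover $Z_R(s_R)=B_Q(s_Q)=1$ and $Q\subset R$. So on $\sigma=\frac12$,
$$|1-D_Q|+|Q||D_Q'|\lesssim\varepsilon\,(1+|t-t_Q|/|Q|).$$
By (4) and (F2), the last sum in (6) has $H^p$ norm $O(\varepsilon)$. We put it into $f_1$ and fix $\varepsilon=\varepsilon(p)$ so small that $\|f_1\|_{H^p}\le\frac12$.

The prime number theorem with the classical error term gives
$$\sum_{\log q\le\xi}\frac{\log q}{q}=\xi+\text{const}+O_M(\xi^{-M})\qquad(\xi\ge\tfrac12).$$
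Partial summation yields $|\psi_Q-\Pi_Q|\lesssim_MT|Q|^M$ on $U$. There are $O(T/\delta)$ intervals of length $\delta$ in $\mathcal Q$. Taking $M>1+1/p$ and using (4), we see that the middle term on the right of (6) is $O(T^2)$ on $U$. We put it into $h$.

**Step 4: orthogonality.** We have $F(\chi)=\sum_q\chi(q)X_q$, where
$$X_q=\frac{\log q}{\sqrt q}\sum_\delta\delta\,\theta(\delta\log q)P_\delta(\log q),\qquad P_\delta(\xi)=\sum_{|Q|=\delta}c_QD_Q(\chi)e^{it_Q\xi},$$
and $\delta$ runs over $1,\frac12,\frac14,\dots$. Because $\varepsilon<\frac12$, the variable $X_q$ depends only on primes smaller than $q$. Hence the $\chi(q)X_q$ are martingale differences.

Put $\Gamma^2=\sum|X_q|^2$. Stopping just before the predictable partial sums of this series exceed $y^2$ gives
$$\mathbb P(|F(\chi)|>y)\le\mathbb P(\Gamma>y)+y^{-2}\,\mathbb E\min(\Gamma,y)^2 .$$
Since $p<2$, integration against $y^{p-1}dy$ gives the standard Burkholder–Gundy bound $\mathbb E|F(\chi)|^p\lesssim\mathbb E\,\Gamma^p$.

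At most three values of $\delta$ contribute to each $X_q$. For integers $k\ge0$,
$$\sum_{k\le\log q<k+1}\frac{\log q}{q}\lesssim1,\qquad\sup_{[k,k+1]}|P_\delta|^2\le2\int_k^{k+1}\big(|P_\delta|^2+|P_\delta'|^2\big).$$
The frequencies of $P_\delta$ are distinct multiples of $\delta$, of size at most $T+1$. Parseval's identity therefore gives, for every $\chi$,
$$\Gamma^2\lesssim\sum_\delta\delta\int_0^{2\pi/\delta}\big(|P_\delta|^2+|P_\delta'|^2\big)\lesssim T^2\sum_Q|c_QD_Q(\chi)|^2.\tag{7}$$

**Step 5: moments.** We have $\mathbb E\exp(2q^{-1/2}\operatorname{Re}\chi(q))=\sum_kq^{-k}/(k!)^2\le e^{1/q}$. Mertens' theorem gives $\sum_{\log q\le\varepsilon/\delta}1/q=\log(1/\delta)+O(1)$ for $\delta\le1$. Consequently
$$\mathbb E|Z_R(\chi)|^p\lesssim|R|,\qquad\mathbb E|B_Q(\chi)|^2\lesssim|Q|/|R(Q)|.$$
The variable $Z_R(\chi)$ is independent of the family $\{B_Q(\chi):R(Q)=R\}$. The function $x^{p/2}$ is subadditive and concave, so (7) and (5) give
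$$\mathbb E|F(\chi)|^p\lesssim T^p\sum_R\mathbb E|Z_R(\chi)|^p\Big(\sum_{R(Q)=R}|c_Q|^2\,\mathbb E|B_Q(\chi)|^2\Big)^{p/2}\lesssim T^p.\qquad\square$$

Now let $\|f\|_{H^p}=1$. Apply the proposition to $f$, then to $f_1$, and so on. Summing the geometrically convergent series gives $f=F_1+h$, where $\|F_1\|_{\mathscr H^p}\lesssim T$, the function $h$ is holomorphic in $\sigma>\frac12$, and $\sup_U|h|\lesssim T^2$.

Let $h_1\in H^2$ have boundary real part $\mathbf 1_I\operatorname{Re}h$. Then $\|h_1\|_{H^2}\lesssim T^{5/2}$. The harmonic function $\operatorname{Re}(h-h_1)$ is bounded on $U$ and has zero boundary values almost everywhere on $\frac12+iI$. It therefore tends to zero at every point of that segment, and Schwarz reflection applies to $h-h_1$.

Choose $F_2\in\mathscr H^2$ matching $h_1$ on $I$, with
$$\|F_2\|_{\mathscr H^p}\le\|F_2\|_{\mathscr H^2}\lesssim T^{5/2}K_2(T).$$
Then $F_1+F_2$ matches $f$ on $I$. Since $K_2(T)\ge K_2(1)>0$, Theorem 1(a) follows. $\square$

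**Proof of Corollary 3.** By the classical interpolation theorem [D, Chapter 9], some $f\in H^p$ takes the values $w_j$ at the points $s_j$. Let $F_1\in\mathscr H^p$ match $f$ on an open interval containing the closure of $\{t_j\}$. Then the numbers $(f-F_1)(s_j)$ are bounded, and $\sum(\sigma_j-\frac12)<\infty$. The case $p=2$ of the corollary, due to Olsen and Seip [OSe], gives $F_2\in\mathscr H^2\subset\mathscr H^p$ taking these values. Put $F=F_1+F_2$. $\square$

## 3. Proof of Theorem 1(b)

We use the convention $\hat g(\xi)=\int g(t)e^{-it\xi}dt$. Put $\xi_j=\exp(j^9)$ and
$$f(s)=s^{-2}\sum_{j\ge1}j^{-2}e^{-\xi_j(s-1/2)}.$$
Let $F=\sum\alpha_nn^{-s}\in\mathscr H^p$ with $p>2$, and let $p'<2$ be the conjugate exponent. Harper's theorem [H, Theorem 1] gives
$$\Big\|\sum_{n\le x}n^{-s}\Big\|_{\mathscr H^{p'}}\lesssim_p\sqrt x\,(\log\log x)^{-1/4}\qquad(x\ge3).$$
By Hölder's inequality, $\sum_{n\le x}\alpha_n=O\big(\sqrt x\,(\log\log x)^{-1/4}\big)$.

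Suppose that $f-F$ continues analytically across some segment $\frac12+iJ$. Choose $\varphi\in C_c^\infty(J)$ with $\int\varphi(t)(\frac12+it)^{-2}dt=1$, and put
$$\ell_j(h)=\lim_{\sigma\downarrow1/2}\int\varphi(t)h(\sigma+it)e^{i\xi_jt}\,dt.$$
Integration by parts gives $\ell_j(f-F)=O(1/\xi_j)$ and $\ell_j(f)=j^{-2}+O(1/\xi_j)$. On the other hand, $\ell_j(F)=\sum\alpha_nn^{-1/2}\hat\varphi(\log n-\xi_j)$. Partial summation gives
$$|\ell_j(F)|\lesssim\int_0^\infty\frac{(|\hat\varphi|+|\hat\varphi'|)(y-\xi_j)}{\log^{1/4}(2+y)}\,dy\lesssim(\log\xi_j)^{-1/4}=j^{-9/4}.$$
These three estimates are incompatible for large $j$. $\square$

## 4. Preparation for Theorem 2

From now on $T$ is large, $a=\rho(T)$ and $E=E(T)$. Implied constants are independent of $T$ unless indicated otherwise. We write $\mathbb C_+$ for the upper half-plane.

### 4.1. Duality

Let $PW_T=\{\hat g:g\in L^2(I)\}$, and put
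$$N(x)=\operatorname{sgn}(x)(e^{|x|}-1),\qquad\Lambda=N^{-1}(\mathbb Z)=\{\pm\log n:n\ge1\},$$
$$\|G\|_\Lambda^2=\sum_{\lambda\in\Lambda}e^{-|\lambda|}|G(\lambda)|^2 .$$
For $p=2$, matching is equivalent to $\operatorname{Re}F=\operatorname{Re}f$ almost everywhere on $\frac12+iI$ [OSa]. The real-linear map $F\mapsto\operatorname{Re}F(\frac12+it)|_I$ is bounded from $\mathscr H^2$ to real $L^2(I)$ [HLS]. Its adjoint sends $g$ to a series of squared norm
$$\sum_{n\ge1}|\hat g(\log n)|^2/n=\tfrac12\big(\|\hat g\|_\Lambda^2+|\hat g(0)|^2\big).$$
The boundary real part of $f\in H^2$ is an arbitrary real $L^2$ function, and $\|f\|_{H^2}^2=2\|\operatorname{Re}f\|_2^2$. Hilbert space duality gives the first of the following formulas, and the second is the definition of $A_I$:
$$C_I=\sup_{0\ne G\in PW_T}\frac{\|G\|_2^2}{2\pi(\|G\|_\Lambda^2+|G(0)|^2)},\qquad A_I^{-1}=\sup_{0\ne G\in PW_T}\frac{\|G\|_2^2}{2\pi\|G\|_\Lambda^2}.\tag{8}$$
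Complex $g$ are allowed here because these quadratic forms are additive over the real and imaginary parts of $g$.

### 4.2. The potential

Laplace's method shows that both $\tau(r)$ and $\tau'(r)$ equal $\sqrt{2\pi/r}\,e^r(1+O(1/r))$ as $r\to\infty$. Hence
$$T\sim\sqrt{2\pi/a}\;e^a,\qquad E=aT-\int_0^a\tau=T\big(a-1+O(1/a)\big).\tag{9}$$
In particular $a=\log T+\frac12\log\log T-\frac12\log2\pi+o(1)$, so (2) implies (3).

Using the principal square root, define
$$W(z)=\int_0^T\sqrt{\rho(v)^2-z^2}\,dv\qquad(z\in\mathbb C_+).$$
Since $|\sqrt{r^2-z^2}+iz|\le r$, we have
$$|W(z)+iTz|\le aT.\tag{10}$$
The function $W$ extends continuously to $\mathbb R$. There $W=u-i\pi\nu$, where
$$u(x)=\int_0^T\sqrt{(\rho(v)^2-x^2)_+}\,dv,\qquad\nu(x)=\frac{\operatorname{sgn}x}{\pi}\int_0^T\sqrt{(x^2-\rho(v)^2)_+}\,dv.$$
Put $\omega=N-\nu$.

**Lemma 5.**

(a) *The function $\nu$ is $C^1$ and equals $N$ on $[-a,a]$. On $(a,\infty)$, $\nu'$ decreases from $e^a$ to $T/\pi$, and $|\nu''|\le\nu'/(x-a)$. On $[a-2,a+2]$ we have $\nu'\asymp e^a$.*

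(b) *On $(a,\infty)$, $\omega'$ increases and $\omega'(x)\asymp e^x\min(1,\sqrt{x-a})$. For $x\ge a+\frac12$ we have $|\omega''|\lesssim\omega'$.*

(c) *We have $u\ge0$, and $u=0$ outside $(-a,a)$. For $|x|\le a-1$ we have $u(x)\gtrsim T$ and $E-u(x)\gtrsim Tx^2/a$. For fixed $y$, $E-u(y\sqrt{a/T})\to y^2/2$ as $T\to\infty$.*

*Proof.* We have $\tau(r)=2\int_0^re^t(r^2-t^2)^{-1/2}dt$ and $\int_t^xr\,[(r^2-t^2)(x^2-r^2)]^{-1/2}dr=\pi/2$. By Fubini's theorem, for $x>0$,
$$\int_0^\infty\sqrt{(x^2-\rho(v)^2)_+}\,dv=\int_0^x\frac{r\,\tau(r)}{\sqrt{x^2-r^2}}\,dr=\pi(e^x-1).$$
Thus $\nu=N$ on $[-a,a]$, and for $x>a$,
$$\nu'(x)=1+\frac1\pi\int_0^a\frac{x\,\tau'(r)}{\sqrt{x^2-r^2}}\,dr,\qquad\omega'(x)=\frac1\pi\int_a^x\frac{x\,\tau'(r)}{\sqrt{x^2-r^2}}\,dr.$$
Inserting $\tau'(r)\asymp e^r/\sqrt r$, and using $\omega'\le e^x$, gives the size of $\omega'$. In particular $\nu'(a+)=e^a$. The range $a-1\le r\le a$ gives $\nu'\gtrsim e^a$ on $[a,a+2]$. The function $x/\sqrt{x^2-r^2}$ decreases to $1$, and its logarithmic derivative has modulus at most $1/(x-r)$. This proves (a). The identity $\omega''=e^x+|\nu''|$ completes (b).

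For (c), the set $\{v\le T:\rho(v)\ge a-\frac12\}$ has measure $\asymp T$. The quantity $r-\sqrt{(r^2-x^2)_+}$ lies in $[0,|x|]$, and it equals $x^2/(r+\sqrt{r^2-x^2})$ when $r\ge|x|$. These facts give both lower bounds. Together with $\int_{\tau(1)}^Tdv/\rho(v)\sim T/a$, they also give the limit. $\square$

### 4.3. Two outer factors

For $z\in\mathbb C_+$ let $w=\sqrt{1-z^2}$, and put
$$b_1^0(z)=\Big(\frac2{w(1+w)}\Big)^{1/2},\qquad b_2^0(z)=\Big(\frac{1+w}{2w}\Big)^{1/2},\qquad b_j^0(0)=1.$$
These come from the Szegő and Garabedian kernels of the plane slit along the real rays $|x|\ge1$. On those rays $|w|=\sqrt{x^2-1}$ and $|1+w|=|x|$. Hence
$$\int_{|x|>1}|b_1^0|^2dx=2\pi,\qquad\int_{|x|>1}|b_2^0|^2\frac{dx}{x^2}=\frac\pi2 .$$

We remove the singularities at $\pm1$ by averaging. Fix $\eta>0$ and set
$$b_j(z)=\exp\int\log b_j^0(z/r)\,k(r)\,dr,$$
where $k$ is a smooth probability density with compact support in $(1,\infty)$. By Jensen's inequality, if the support is close enough to $1$, then
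$$M_1:=\int_{|x|>1}|b_1|^2dx\le2\pi(1+\eta),\qquad M_2:=\int_{|x|>1}|b_2|^2\frac{dx}{x^2}\le\frac\pi2(1+\eta).\tag{11}$$
The $b_j$ are holomorphic in $\mathbb C_+$, continuous and zero-free in its closure, and smooth on $\mathbb R$. They satisfy
$$b_j(0)=1,\qquad|b_1(z)|\asymp(1+|z|)^{-1},\qquad|b_2(z)|\asymp1.$$
On $\mathbb R$ write $b_j=|b_j|e^{-i\pi\beta_j}$, where $\beta_j$ is smooth, odd, and zero in a neighbourhood of $[-1,1]$. Near infinity, $zb_1(z)$ and $b_2(z)$ are nonvanishing analytic functions of $1/z$. So $\beta_j'$ and $\beta_j''$ are $O((1+|x|)^{-2})$. Constants below may depend on this choice of the $b_j$.

### 4.4. Discretization

Fix an integer $m\ge1$ and define three phases:
$$\phi_0=N,\qquad\phi_1(x)=\nu(x)+m\beta_1(x/a),\qquad\phi_2(x)=\omega(x)+\tfrac12+\beta_2(x/a).$$
For large $T$, the terms involving $\beta_j$ vanish on $|x|\le a+3$. By Lemma 5, $\phi_1'\asymp\nu'$ and $\phi_2'\asymp\omega'$ everywhere, and $|\phi_j''|\lesssim\phi_j'$ for $|x|\ge a+\frac12$.

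With the sawtooth function $\Psi(y)=\lfloor y\rfloor+\frac12-y$, put
$$J_j(z)=\int_{\mathbb R}\frac{\Psi(\phi_j(t))}{z-t}\,dt,\qquad S_j(z)=e^{J_j(z)}\qquad(z\in\mathbb C_+).$$
Note that $S_0$ does not depend on $T$.

**Lemma 6.** *These improper integrals converge locally uniformly, and the following hold.*

(a) *Each $S_j$ extends continuously to $\mathbb R$. There $S_j=(1-e^{2\pi i\phi_j})e^{\epsilon_j}$, with $\epsilon_j$ real and continuous.*

(b) *We have $\epsilon_0(x)\to0$ as $|x|\to\infty$, and $|S_0(x)|\sim\kappa|x|$ as $x\to0$. The function $1/S_0$ is bounded on the union of the half-plane $\operatorname{Im}z\ge1$ and the half-lines $\operatorname{Re}z=\pm\log(n+\frac12)$, $n\ge1$.*

(c) *As $T\to\infty$, $\epsilon_1\to0$ and $\epsilon_2\to0$ uniformly on $|x|\ge a+1$. Also $S_1/S_0\to1$ and $S_2\to1$ uniformly on $|x|\le a-1$.*

(d) *We have $|S_j|\lesssim1$ on the closure of $\mathbb C_+$.*

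*Proof.* For an interval $L$, let $\Delta_j(L)$ be the supremum of $|\int_{L'}\Psi(\phi_j(t))\,dt|$ over bounded subintervals $L'\subset L$. We claim that
$$\Delta_j(L)\lesssim\frac1{\inf_L\phi_j'},\qquad\Big|\int_L\frac{\Psi(\phi_j(t))}{z-t}\,dt\Big|\lesssim\frac{\Delta_j(L)}{\operatorname{dist}(z,L)}.\tag{12}$$
Each of $N',\nu',\omega'$ has at most four intervals of monotonicity. The derivatives of the terms involving $\beta_j$ have total variation $O(1)$ and are supported where $\phi_j'\ge1$. So the variation of $1/\phi_j'$ on $L$ is $O(1/\inf_L\phi_j')$. Since $\Psi$ has a bounded primitive, integration by parts gives the first bound. A further integration by parts gives the second.

In particular $\Delta_0(\mathbb R),\Delta_1(\mathbb R)\lesssim1$. Put $d_0=e^{-2a/3}$. We have $\Psi(\phi_2)=0$ on $[-a,a]$, and $\phi_2'\gtrsim1/d_0$ for $|t|\ge a+d_0$. Estimating trivially in between, we obtain
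$$\Delta_2(\mathbb R)\lesssim d_0.\tag{13}$$
Convergence of the integrals follows.

(a) The function $\Psi\circ\phi_j$ is locally Lipschitz, apart from upward unit jumps at the points $\lambda$ where $\phi_j(\lambda)\in\mathbb Z$. At these points $\phi_j'(\lambda)>0$. By the Plemelj formulas, $J_j$ extends continuously to $\mathbb R$ away from the jumps, and $J_j(z)-\log(z-\lambda)$ extends continuously near a jump $\lambda$. On $\mathbb R$, the real part of $J_j$ is the principal value integral, and
$$\operatorname{Im}J_j=-\pi\Psi(\phi_j)=\arg(1-e^{2\pi i\phi_j}).$$
This proves (a), with $\epsilon_j=\operatorname{Re}J_j-\log|2\sin\pi\phi_j|$.

(b) and (c). The Fourier series of $\Psi$ gives
$$\mathrm{p.v.}\!\int_{\mathbb R}\frac{\Psi(y)}{y_0-y}\,dy=\log|2\sin\pi y_0|.$$
Suppose that $0<h\le\frac12$ and $|\phi_j''|\lesssim\phi_j'$ on $[x-h,x+h]$. On this interval,
$$\frac1{x-t}=\frac{\phi_j'(t)}{\phi_j(x)-\phi_j(t)}+O(1).$$
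Substituting $y=\phi_j(t)$, we find
$$\epsilon_j(x)=O\Big(h+\frac1{h\,\phi_j'(x)}\Big)+\int_{|t-x|>h}\frac{\Psi(\phi_j(t))}{x-t}\,dt.$$
For $j=0$ and large $|x|$, take $h=e^{-|x|/4}$ and split the integral at $|t|=|x|/2$. By (12), $\epsilon_0(x)=O(1/|x|)$. For $j=1,2$ and $|x|\ge a+1$, take $h=e^{-a/4}$ and split at $|t|=a/2$. By (12) and (13), $\epsilon_j(x)=O(1/a)$.

The functions $J_1-J_0$ and $J_2$ are integrals over $|t|>a$. On $|x|\le a-1$ they are $O(1/T)$ and $O(d_0)$ respectively. This completes (c).

Next let $X=\log(n+\frac12)$, so that $\Psi(N(\pm X))=0$. Integration by parts gives
$$\mathrm{p.v.}\!\int_{-X}^X\frac{\Psi(N(t))}{x-t}\,dt=\sum_{\lambda\in\Lambda,\ |\lambda|<X}\log|x-\lambda|-\int_{-X}^Xe^{|t|}\log|x-t|\,dt.$$
By (12), the omitted tails tend to zero as $n\to\infty$, uniformly near $x=0$. Subtract $\log|x|$, let $x\to0$, and then let $n\to\infty$. This shows that the limit defining $\kappa$ exists and that $|S_0(x)|/|x|\to\kappa$.

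By (12), $J_0$ is bounded for $\operatorname{Im}z\ge1$. Now let $\operatorname{Re}z=X$. The range $|t-X|\le e^{-X}$ contributes $O(1)$ to $J_0(z)$, because $|\Psi(N(t))|\lesssim e^X|t-X|$ there. The ranges $e^{-X}<|t-X|\le1$ and $|t-X|>1$ contribute $O(1)$ by (12). The case $\operatorname{Re}z=-X$ is symmetric. This completes (b).

(d) Since $|\operatorname{Im}J_j|\le\pi/2$, the function $S_j$ has nonnegative real part and is therefore outer. So it suffices to bound it on $\mathbb R$. By (a), (b) and (c), only the case $j\in\{1,2\}$, $a-1\le|x|\le a+1$ remains.

For $y\le y'$ we have $\Psi(y)-\Psi(y')\le y'-y$. Pairing the points $x\pm r$, we get
$$\mathrm{p.v.}\!\int_{|t-x|<h}\frac{\Psi(\phi_j(t))}{x-t}\,dt\le2h\sup_{|t-x|\le h}\phi_j'(t).\tag{14}$$
In each of the following cases, the right side of (14) is $O(1)$, and the rest of the integral is $O(1)$ by (12) and (13). Write $d=|x|-a$.

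- If $j=1$, take $h=e^{-a}$ and split the rest at $|t-x|=1$.
- If $j=2$ and $d\le2d_0$, take $h=d_0$.
- If $j=2$ and $d>2d_0$, take $h=e^{-a}d^{-1/2}\le d/2$ and split the rest at $|t-x|=d/2$. Here $\phi_2'\asymp1/h$ on $|t-x|\le d/2$.

Thus $\operatorname{Re}J_j$ is bounded above. $\square$

**Lemma 7.** *Let $\Phi$ be a fixed $C^1$ function on $|y|\ge1$ with $|\Phi|+|\Phi'|\lesssim y^{-2}$. For $j=1,2$,*
$$\sum_{\lambda\in\Lambda,\ |\lambda|\ge a+1}e^{-|\lambda|}\,\Phi(\lambda/a)\,|S_j(\lambda)|^2=2a\int_{|y|>1}\Phi(y)\,dy+o(a).$$

*Proof.* Put $\vartheta_1=\phi_1$ and $\vartheta_2(x)=\nu(x)-\beta_2(x/a)$. Since $N(\lambda)\in\mathbb Z$, Lemma 6 gives, uniformly over the sum,
$$|S_j(\lambda)|^2=2+2(-1)^j\cos2\pi\vartheta_j(\lambda)+o(1).$$
For $|x|\ge a$ we have $T\lesssim\vartheta_j'\lesssim e^a$. After the $o(1)$ term is discarded, replacing the sum by the corresponding integral costs $O(\sum_{n\ge e^a}e^an^{-2})=O(1)$. As in (12), the integrals of $\cos2\pi\vartheta_j$ over subintervals of $|x|\ge a$ are $O(1/T)$. Since $\Phi$ has bounded variation, the cosine contributes $O(1/T)$ to the integral. $\square$

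## 5. Proof of Theorem 2

Put
$$V=\kappa^2e^{2E}\int_{\mathbb R}x^2e^{-Tx^2/a}\,dx=\frac{\sqrt\pi}2\,\kappa^2\Big(\frac aT\Big)^{3/2}e^{2E}.$$
Since $a\sim\log T$, formula (2) says that $C_I\sim V/(8\pi^2a)$.

### 5.1. The lower bound

In $\mathbb C_+$ define
$$G_m(z)=i\,e^{W(z)}\,b_1(z/a)^m\,S_1(z).$$
By Lemma 6(a), its boundary values are
$$G_m(x)=2e^{u(x)+\epsilon_1(x)}\,|b_1(x/a)|^m\sin\pi\phi_1(x).$$
They are real, so $G_m$ extends by reflection to an entire function. It is odd, because $\phi_1$ is odd and $\epsilon_1$ is even. By (10) and Lemma 6(d),
$$|G_m(z)|\lesssim_T\frac{e^{T|\operatorname{Im}z|}}{1+|z|}.$$
Thus $G_m\in PW_T$ by the Paley–Wiener theorem. It vanishes on $\Lambda\cap[-a,a]$, since $\phi_1=N$ on $[-a,a]$.

Take $m=1$. The points with $a<|\lambda|<a+1$ contribute $O(1)$ to $\|G_1\|_\Lambda^2$. So Lemma 7 gives
$$\|G_1\|_\Lambda^2=(2M_1+o(1))\,a.$$
Substitute $x=y\sqrt{a/T}$ in $\int|G_1|^2$. Lemma 5(c), Lemma 6(b),(c) and Fatou's lemma give $\|G_1\|_2^2\ge(1-o(1))V$. Since $G_1(0)=0$, (8) and (11) yield
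$$C_I\ge\frac{1-o(1)}{1+\eta}\cdot\frac V{8\pi^2a}.\tag{15}$$

### 5.2. The upper bound

In $\mathbb C_+$ define
$$Y(z)=e^{-W(z)}\,b_2(z/a)\,\frac{S_2(z)}{iS_0(z)}.$$
Since $\nu+\omega=N$, its boundary values on $\mathbb R\setminus\Lambda$ are
$$Y(x)=e^{-u(x)+\epsilon_2(x)-\epsilon_0(x)}\,|b_2(x/a)|\,\frac{\sin\pi\phi_2(x)}{\sin\pi N(x)},$$
which are real. By the proof of Lemma 6(a), $(z-\lambda)Y(z)$ is bounded near each $\lambda\in\Lambda$. So $Y$ extends by reflection to a meromorphic function whose only possible poles are simple poles on $\Lambda$. Its residues $r_\lambda$ satisfy
$$|r_\lambda|=\frac{e^{-u(\lambda)-\epsilon_0(\lambda)}\,|b_2(\lambda/a)|\,|S_2(\lambda)|}{2\pi e^{|\lambda|}}.\tag{16}$$

Let $G=\hat g$ with $\|G\|_\Lambda=1$. By density we may assume that $g\in C_c^\infty(I)$. On the boundaries of the squares with vertices $(\pm1\pm i)\log(n+\frac12)$, $n\ge3$, we have $|Y(z)|\lesssim_Te^{-T|\operatorname{Im}z|}$, by (10) and Lemma 6(b),(d). Hence $GY\to0$ uniformly on these contours as $n\to\infty$. The residue theorem gives the sampling formula
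$$G(x)Y(x)=\sum_{\lambda\in\Lambda}\frac{G(\lambda)\,r_\lambda}{x-\lambda}\qquad(x\notin\Lambda).\tag{17}$$

Let $|x|\le a-2$. By Lemma 6(c), uniformly in this range,
$$|Y(x)|^{-1}=(1+o(1))\,e^{u(x)}\frac{|S_0(x)|}{|b_2(x/a)|}.$$

First consider the $O(e^a)$ points with $|\lambda|\le a-1$. For these,
$$|G(\lambda)|\le e^{a/2},\qquad|S_0(x)|\lesssim|\sin\pi N(x)|\lesssim e^a|x-\lambda|.$$
By (16) and Lemma 5(c), also $|r_\lambda|\lesssim e^{-c_0T}$ for some $c_0>0$. So their total contribution to $G(x)$ in (17) is $O(T^{-2}e^{u(x)})$.

For $|\lambda|>a-1$ we have $|x-\lambda|\ge1$, so $|x-\lambda|^{-1}\le(1+|x|)/|\lambda|$. By (16) and Lemma 7,
$$\Sigma:=\sum_{|\lambda|>a-1}\frac{e^{|\lambda|}|r_\lambda|^2}{\lambda^2}=\frac{M_2+o(1)}{2\pi^2a}.$$
Here the points with $a-1<|\lambda|<a+1$ contribute only $O(a^{-2})$, by Lemma 6(d) and $u\ge0$. The Cauchy–Schwarz inequality now gives
$$|G(x)|\le(1+o(1))\,\Sigma^{1/2}e^{u(x)}\frac{(1+|x|)\,|S_0(x)|}{|b_2(x/a)|}+O(T^{-2}e^{u(x)}).$$
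Substitute $x=y\sqrt{a/T}$. Lemma 5(c) and the bound $|S_0(x)|\lesssim|x|$ justify dominated convergence. We obtain, uniformly in $G$,
$$\int_{|x|\le a-2}|G|^2\le(1+o(1))\,V\Sigma.\tag{18}$$

For the remaining range, use
$$\int_{\log n}^{\log(n+1)}|G|^2\le\frac2n|G(\log n)|^2+\frac2{n^2}\int_{\log n}^{\log(n+1)}|G'|^2$$
and its mirror image. Since $\|G'\|_2\le T\|G\|_2$, and $T^2e^{-2a}\lesssim1/a$ by (9), we get
$$\int_{|x|>a-2}|G|^2\le2+O(1/a)\,\|G\|_2^2 .$$
Together with (18), this gives $\|G\|_2^2\le(1+o(1))V\Sigma$. By (8) and (11),
$$C_I\le A_I^{-1}\le(1+\eta+o(1))\,\frac V{8\pi^2a}.$$
Since $\eta>0$ is arbitrary, this and (15) prove (2). They also prove that $A_I\sim1/C_I$.

### 5.3. The exponents $0<p<2$

Theorem 1(a) and (2) give $\log K_p(T)\le E(T)+O_p(\log T)$.

For the reverse inequality, fix an integer $m\ge2/p$. Let $d_m(n)$ be the coefficients of $\zeta(s)^m$. We use the following extension of Helson's inequality [BBSSZ]: for $F=\sum\alpha_nn^{-s}$,
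$$\sum_n\frac{|\alpha_n|^2}{d_m(n)}\le\|F\|_{\mathscr H^{2/m}}^2\le\|F\|_{\mathscr H^p}^2.\tag{19}$$
Since $G_m$ is real and odd, $iG_m=\hat g$ for a real function $g\in L^2(I)$. We have $G_m(\log n)=0$ for $\log n\le a$, and $|G_m(\log n)|\lesssim(a/\log n)^m$ otherwise. Also $\sum_{\log n\le y}d_m(n)/n\le(1+y)^m$. Dyadic summation in $\log n$ gives
$$\sum_n\frac{d_m(n)}n\,|G_m(\log n)|^2\lesssim a^m.\tag{20}$$

Fix a smooth probability density $\theta_0$ supported in $[1,2]$, and put
$$f(s)=i\int T\theta_0(T\xi)\,e^{-\xi(s-1/2)}\,d\xi.$$
By scaling, $\|f\|_{H^p}\asymp T^{1/p}$. For $1/T\le x\le2/T$ we have $0\le E-u(x)\le Tx\le2$, and hence $G_m(x)\asymp e^E/T$. Therefore
$$-\int g(t)\operatorname{Re}f(\tfrac12+it)\,dt=\int T\theta_0(T\xi)\,G_m(\xi)\,d\xi\asymp e^E/T.$$
If $F$ matches $f$ on $(-T-1,T+1)$, then the left side equals
$$-\lim_{\sigma\downarrow1/2}\operatorname{Re}\sum_n\alpha_nn^{-\sigma}\hat g(\log n).$$
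By (19), (20) and the Cauchy–Schwarz inequality, this is $O(a^{m/2}\|F\|_{\mathscr H^p})$. Thus
$$K_p(T+1)\gtrsim_pT^{-1-1/p}\,a^{-m/2}\,e^{E(T)}.$$
Since $E(T+1)-E(T)=O(\log T)$, the proof of Theorem 2 is complete. $\square$

## References

[BBSS] A. Bondarenko, O. F. Brevig, E. Saksman, K. Seip, *Linear space properties of $H^p$ spaces of Dirichlet series*, Trans. Amer. Math. Soc. 372 (2019), 6677–6702.

[BBSSZ] A. Bondarenko, O. F. Brevig, E. Saksman, K. Seip, J. Zhao, *Pseudomoments of the Riemann zeta function*, Bull. Lond. Math. Soc. 50 (2018), 709–724.

[BKMM] J. Baik, T. Kriecherbauer, K. T.-R. McLaughlin, P. D. Miller, *Discrete Orthogonal Polynomials: Asymptotics and Applications*, Ann. of Math. Stud. 164, Princeton University Press, 2007.

[C+] B. Chen, X. Fang, F. Guo, S. Hou, Y. Shao, Q. Zhou, *The local embedding problem for Hardy spaces of Dirichlet series*, arXiv:2609.11560.

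[D] P. L. Duren, *Theory of $H^p$ Spaces*, Academic Press, 1970.

[FJ] M. Frazier, B. Jawerth, *A discrete transform and decompositions of distribution spaces*, J. Funct. Anal. 93 (1990), 34–170.

[H] A. J. Harper, *Moments of random multiplicative functions, I: Low moments, better than squareroot cancellation, and critical multiplicative chaos*, Forum Math. Pi 8 (2020), e1.

[HLS] H. Hedenmalm, P. Lindqvist, K. Seip, *A Hilbert space of Dirichlet series and systems of dilated functions in $L^2(0,1)$*, Duke Math. J. 86 (1997), 1–37.

[OSa] J.-F. Olsen, E. Saksman, *On the boundary behaviour of the Hardy spaces of Dirichlet series and a frame bound estimate*, J. Reine Angew. Math. 663 (2012), 33–66; arXiv:0907.2708.

[OSe] J.-F. Olsen, K. Seip, *Local interpolation in Hilbert spaces of Dirichlet series*, Proc. Amer. Math. Soc. 136 (2008), 203–212.

[R] E. A. Rakhmanov, *Equilibrium measure and the distribution of zeros of the extremal polynomials of a discrete variable*, Sb. Math. 187 (1996), 1213–1228.

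[S] K. Seip, *Zeros of functions in Hilbert spaces of Dirichlet series*, Math. Z. 274 (2013); arXiv:1206.2815.

[SS] E. Saksman, K. Seip, *Some open questions in analysis for Dirichlet series*, arXiv:1601.01616.
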